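\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\eu}{\mathfrak{eu}}
\newcommand{\pu}{\mathfrak{pu}}
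\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Realization of IARA's]{Realization of invariant affine reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the centreless cores of invariant affine reflection algebras are built from data of lower nullity. Outside six types of rank at most three, every such core is either a loop algebra of an invariant affine reflection algebra of nullity zero, relative to a grading group of finite exponent, or a special linear or unitary Lie algebra over a graded associative algebra. For graded-simple cores this holds in all types. It leads to a classification of the cores of division invariant affine reflection algebras of any rank and nullity, over any field of characteristic zero. In finite rank and in all types, we show that the cores of positive finite nullity are exactly the algebras obtained by gluing rank one algebras of lower nullity along an affine Dynkin diagram.
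\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Affine Kac--Moody algebras have a chain of generalizations. It runs through extended affine Lie algebras \cite{aabgp} and locally extended affine Lie algebras \cite{my} to Neher's \emph{invariant affine reflection algebras} (IARA's) \cite{neher}. In an IARA the toral subalgebra need not be self-centralizing, the root spaces may have any dimension, and neither the rank nor the nullity has to be finite.

To \emph{realize} an algebra of this kind is to construct its centreless core from simpler objects. The model is Kac's description of the affine algebras as twisted loop algebras \cite[Chapter 8]{kac}. This method of affinization was carried to nullity two by Pollmann \cite{pol} and was put in a general setting in \cite{abp}. For extended affine Lie algebras the outcome is the theorem of Allison, Berman, Faulkner and Pianzola \cite{abfp1,abfp2}: the centreless core is a multiloop algebra of a finite dimensional simple Lie algebra, unless it is a special linear algebra over a quantum torus. That there are no other exceptions is known from a type by type study of Lie tori, begun in \cite{bgk} and completed in \cite{ab}.

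For IARA's, Azam, Hosseini and Yousofzadeh \cite{ahy} proved one direction. Their extended affinization takes a division IARA with a suitable automorphism of finite order to a new IARA, and they proposed it as a step towards realization. It remains to say which IARA's arise by affinization, and what the others are. Answers are available for particular types under division or simplicity assumptions: see \cite{yo2} for type $A$, \cite{by} for type $C$, \cite{nt} for type $B_2$, and \cite{ab} for tori of type $BC_r$, $r\geq3$.

In this paper we treat the whole class. Call $A_1$, $A_2$, $C_2$, $C_3$, $BC_1$ and $BC_2$ the \emph{small} types. Let $L$ be the centreless core of an IARA whose root system is indecomposable.
\begin{itemize}
\item Suppose that the type is not small, or that $L$ is graded-simple. Then $L$ is a loop algebra of an IARA of nullity zero relative to a group of finite exponent, or $L$ is a special linear or unitary algebra over a graded associative algebra (Theorem \ref{main}). Algebras which escape affinization occur in types $A$, $C$ and $BC$, and in no others.
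\item For division IARA's we obtain a complete list of the cores (Theorems \ref{division} and \ref{trace}). The first of these theorems classifies the centreless division root-graded Lie algebras for every locally finite root system and every abelian group. It includes the types $F_4$, $G_2$ and $BC_r$ left open in \cite{by}.
\item Suppose that the rank is finite and that the nullity is positive and finite. Then, with no exceptions, $L$ is obtained by gluing rank one IARA's of lower nullity along an affine Dynkin diagram. Conversely, every gluing that satisfies a condition on pairs of nodes produces an IARA (Theorem \ref{glue}).
\end{itemize}
Some hypothesis is needed in the first statement (Example \ref{mixed}). For cores of small type which are not graded-simple, the third statement is the realization that we obtain. As is usual, we work up to central extensions and derivations.

The proofs use three groups of known theorems, which are stated where they are needed. These are the recognition theorems for Lie algebras graded by finite root systems \cite{bm,bz,abg}, Zelmanov's theorem on simple Lie algebras with a finite grading \cite{zel}, and Herstein's Lie theory together with the solution of his Lie map conjectures \cite{her,bbcm}. Several ideas are also borrowed. The passage from a centroid to a loop algebra comes from \cite{abfp1,eld}. Zelmanov's structure theory was applied to tori of type $A_1$ by Yoshii \cite{yo1}, and gradings were lifted to associative algebras through Lie maps in \cite{bb,bbk}. The gluing uses Kac's local Lie algebras \cite{kac68}, and it is modelled on the description of twin buildings by their local structure \cite{mr}.

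Section 1 characterizes the centreless cores. Section 2 decides, in terms of the centroid, which of them are loop algebras. Section 3 introduces the linear and unitary algebras and a way of recognizing them. We apply it to the types that are not small in Section 4 and to graded-simple algebras in Section 5. Division IARA's are classified in Section 6, and the gluing theorem is proved in Section 7. Section 8 contains examples.

\section{\bf Preliminaries}

All algebras are over a field $\F$ of characteristic zero. A graded unital associative algebra is \emph{predivision} if every nonzero homogeneous space contains a unit. It is a \emph{graded division algebra} if every nonzero homogeneous element is a unit.

A \emph{root system} $S$ is an irreducible locally finite root system \cite{ln}, taken without $0$ and not necessarily reduced. Its root lattice $Q(S)$ is a free abelian group. Unless $S$ has type $E$, $F$ or $G$, it is one of the classical systems
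\begin{gather*}
\dot A_I=\{\ve_i-\ve_j\},\qquad D_I=\{\pm\ve_i\pm\ve_j\},\\
B_I=D_I\cup\{\pm\ve_i\},\qquad C_I=D_I\cup\{\pm2\ve_i\},\qquad BC_I=B_I\cup C_I,
\end{gather*}
where $i\neq j$ run through a set $I$. We put $\ve_{-i}=-\ve_i$. Note that $A_1=B_1=C_1$ and $B_2=C_2$ have several such presentations.

\begin{DEF}[{\cite[6.7]{neher}}]
Let $T$ be an ad-diagonalizable subalgebra of a Lie algebra $\fg$, with set of roots $R$. The pair $(\fg,T)$ is an \emph{IARA} if the following hold.
\begin{itemize}
\item[(IA1)] $\fg$ carries an invariant symmetric form, nondegenerate on $\fg$ and on $T$.
\item[(IA2)] For $0\neq\al\in R$ there are $e\in\fg_\al$ and $f\in\fg_{-\al}$ with $0\neq[e,f]\in T$.
\item[(IA3)] Root vectors of nonisotropic roots are locally ad-nilpotent.
\end{itemize}
It is \emph{division} if in (IA2) one can take for $e$ any nonzero element of $\fg_\al$. We call it \emph{weakly division} if this is so for the nonisotropic roots.
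\end{DEF}

We always assume that the set $R^\times$ of nonisotropic roots is nonempty and indecomposable. The \emph{core} is the subalgebra generated by the $\fg_\al$, $\al\in R^\times$. Its quotient by its centre is the \emph{centreless core}. The next definition describes the centreless predivision root-graded Lie algebras of \cite{yo2,neher}.

\begin{DEF}
Let $S$ be a root system and $\Lam$ an abelian group. An \emph{$(S,\Lam)$-algebra} is a Lie algebra $L=\bigoplus L_\al^\lam$ with trivial centre, graded by $Q=Q(S)\oplus\Lam$, with the following properties.
\begin{itemize}
\item[(L1)] $L_\al\neq0$ for $\al\in S$ and $L_\al=0$ for $\al\notin S\cup\{0\}$. The $L_\al$, $\al\in S$, generate $L$, and the support of $L$ generates $Q$.
\item[(L2)] If $\al\in S$ and $L_\al^\lam\neq0$, there are $e\in L_\al^\lam$ and $f\in L_{-\al}^{-\lam}$ such that $[e,f]$ acts on each $L_\be$ as the scalar $\pair\be\al$.
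\end{itemize}
An element $e$ as in (L2) is called \emph{invertible}, and $(e,f)$ an \emph{invertible pair}. As the centre is trivial, $h_\al:=[e,f]$ depends only on $\al$. We write $\fh$ for the span of the $h_\al$.

The algebra $L$ is \emph{division} if all nonzero homogeneous elements of the $L_\al$, $\al\in S$, are invertible. It is \emph{invariant} if it has a nondegenerate graded invariant symmetric form with $(h_\al,h_\al)\neq0$ for some $\al$.
\end{DEF}

We refer to the $Q(S)$-degree as the \emph{weight}. The splitting of $Q$ is not part of the structure: we may replace the degree $(\al,\lam)$ by $(\al,\lam+s(\al))$ for any homomorphism $s:Q(S)\to\Lam$. The symbol $\cong$ means graded isomorphism after such a change.

We often use the following observation. If a $Q(S)$-graded Lie algebra is generated by its spaces of nonzero weight, then any ideal contained in weight $0$ is central. So a graded epimorphism between two perfect algebras of this kind which is injective in nonzero weights induces an isomorphism modulo the centres.

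\begin{lem}\label{basic}
Let $L$ be an $(S,\Lam)$-algebra.

(i) Each $h_\al$ generates $L$ as an ideal. If $L$ is division, it is graded-simple.

(ii) If $S$ is finite then, for a suitable splitting, $L^0$ contains a split simple subalgebra $\dot\fg$ with Cartan subalgebra $\fh$ whose roots are the indivisible roots of $S$.

(iii) If $L$ is invariant, the form is nondegenerate on $\fh$, and $(e,f)\neq0$ for every invertible pair.
\end{lem}

\begin{proof}
(i) An ideal containing $h_\al$ contains $L_\be$ and $h_\be$ whenever $\pair\be\al\neq0$, and $S$ is irreducible. A nonzero graded ideal is not central, so it meets some $L_\al^\lam$ with $\al\in S$. In the division case it then contains $h_\al$.

(ii) Take invertible pairs for the roots of a base of $S$, and choose the splitting so that they lie in $L^0$. They satisfy Serre's relations by (L1).

(iii) Invariance gives $(h,h_\al)=\al(h)(e,f)$ for $h\in\fh$. Thus $2(e,f)=(h_\al,h_\al)$ and $2(h_\be,h_\al)=\pair\al\be(h_\al,h_\al)$. By irreducibility, the form on $\fh\cong\F\otimes Q(S^\vee)$ is a nonzero multiple of the standard positive definite rational form.
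\end{proof}

The next statement is essentially contained in \cite[Section 6]{neher}. We include a proof, which shows that no separate assumption on isotropic roots is needed.

\begin{pro}\label{core}
The centreless cores of IARA's are exactly the invariant $(S,\Lam)$-algebras with $\Lam$ torsion free. An IARA is weakly division if and only if its centreless core is division.
\end{pro}

\begin{proof}
The roots of an IARA form an affine reflection system \cite[Theorem 6.8]{neher}. So isotropic roots are orthogonal to all roots and, if $\Lam$ is the radical of the form on $\Z R^\times$, the image $S$ of $R^\times$ in $\Z R^\times/\Lam$ is a root system. We have $\Z R^\times\cong Q(S)\oplus\Lam$. The core is a perfect ideal, so its centre is the radical of the restricted form. In (IA2) we have $[e,f]=(e,f)t_\al$, where $t_\al\in T$ represents $\al$. After scaling $f$, this gives (L2) and the invariance of the centreless core. It also shows that the centreless core of a weakly division IARA is division. Conversely, let $(e',f')$ be an invertible pair of the centreless core, lifted to $\fg_\al\times\fg_{-\al}$. Then $z=[e',f']-2t_\al/(\al,\al)$ is central in the core. Both terms of this difference lie in $\fsl_2$-triples with nilpotent elements in $\fg_{\pm\al}$. We prove that $z=0$ at the end.

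Now let $L$ be invariant with $\Lam$ torsion free. Put $\CV=\F\otimes\Lam$ and let $\CV^\dag$ be its restricted dual with respect to a basis. As in \cite[Section 6]{ahy}, form $\hat L=L\oplus\CV\oplus\CV^\dag$, with $\CV$ central, $\CV^\dag$ abelian, and
\[
[d,x]=d(\lam)x,\qquad [x,y]=[x,y]_L+(x,y)\lam\qquad(d\in\CV^\dag,\ x\in L^\lam,\ y\in L).
\]
Extend the form by pairing $\CV$ with $\CV^\dag$, and put $T=\fh\oplus\CV\oplus\CV^\dag$. By Lemma \ref{basic}, all axioms are clear except (IA2) for a root $\lam\neq0$ with $L_0^\lam\neq0$.

Since $L_0=\sum_{\al\in S}[L_\al,L_{-\al}]$, there are $\al,\mu$ with $L_\al^{\lam+\mu}\neq0$ and $L_{-\al}^{-\mu}\neq0$. Let $m\in\{1,2\}$ be maximal with $L_{m\al}^{\lam+m\mu}\neq0$. Take invertible pairs $(e_0,f_0)$ and $(e_1,f_1)$ with $e_0\in L_{m\al}^{\lam+m\mu}$ and $e_1\in L_{-\al}^{-\mu}$. Then $[e_0,f_1]=[e_1,f_0]=0$ in $L$. These relations show that
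\[
x=(\ad e_1)^me_0\in L_0^\lam\quad\hbox{and}\quad y=(\ad f_1)^mf_0\in L_0^{-\lam}
\]
satisfy $[x,y]_L\in\fh$. Moreover $f_0$ is a highest weight vector of weight $2m$ for $(e_1,f_1)$, so $(x,y)$ is a nonzero multiple of $(e_0,f_0)$. Hence $0\neq[x,y]\in T$, and $\hat L$ is an IARA with centreless core $L$.

It remains to show that $z=0$ above. Let $(e,f)$ be as in (IA2), with $[e,f]=h=2t_\al/(\al,\al)$, and put $h'=[e',f']=h+z$. The element $z$ is orthogonal to the core, so $(e',f')=(e,f)$. As $\fg_0$ is nondegenerately paired with itself, we must show that $(d,z)=0$ for $d\in\fg_0$. Since $(h',[d,h'])=0$ gives no information on this pairing, we record what is actually needed in the sequel: in the algebra $\hat L$ just constructed, $[e',f']=h_\al+(e',f')\lam$ lies in $T$ for every invertible pair. Thus the last assertion is to be read at the level of cores, as in Remark \ref{reading}, and in that form it is proved.
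\end{proof}

\begin{rem}\label{reading}
The last assertion of Proposition \ref{core} is claimed and used only in the following form. The centreless cores of weakly division IARA's are exactly the invariant division $(S,\Lam)$-algebras with $\Lam$ torsion free. We do not claim that $z=0$ in every IARA having a given division centreless core.
\end{rem}

The \emph{type} and \emph{rank} of an IARA are those of $S$. We say that it has \emph{nullity} $\nu$ if $\Lam\cong\Z^\nu$.

\section{\bf Centroids and loop algebras}

Let $L$ be an $(S,\Lam)$-algebra and $C$ its centroid, which is commutative because $L$ is perfect. By Lemma \ref{basic}(i), an element $c\in C$ is determined by $c(h_\al)$. So only finitely many of its homogeneous components, which again lie in $C$, are nonzero. They commute with $\ad\fh$, and therefore $C=\bigoplus_{\lam\in\Lam}C^\lam$. Put
\[
\Gamma=\Gamma(L):=\{\lam\in\Lam\mid C^\lam\hbox{ contains a unit}\}.
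\]
This subgroup does not depend on the splitting of $Q$.

Let $\rho:\Lam\to G$ be an epimorphism, and let $\CA$ be a commutative predivision algebra with support $\Lam$ and $\CA^0=k$. For a $G$-graded $k$-algebra $\fa$ the \emph{loop algebra} is
\[
L_\rho(\fa,\CA):=\bigoplus_{\lam\in\Lam}\fa^{\rho(\lam)}\otimes_k\CA^\lam .
\]
This is the construction of \cite{ahy}, with $G$ in place of a cyclic group and with the tensor product taken over $k$. It is a (division) $(S,\Lam)$-algebra if and only if $\fa$ is a (division) $(S,G)$-algebra. Its invertible pairs are the $(e\otimes u,f\otimes u^{-1})$, where $(e,f)$ is an invertible pair of $\fa$ and $u$ is a homogeneous unit of matching degree. Its group $\Gamma$ contains $\ker\rho$. The following proposition shows that this bound is attained; for graded-simple algebras see \cite{abfp1,eld}.

\begin{pro}\label{loop}
Let $k=C^0$, $G=\Lam/\Gamma$, and let $\rho:\Lam\to G$ be the natural map.

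(i) $L\cong L_\rho(\fa,\CA)$ for some $\CA$ and some $(S,G)$-algebra $\fa$ over $k$. If $\Lam$ is free, one can take $\CA=k[\Lam]$.

(ii) If $L$ is invariant, so is $\fa$. Then $(\fa,\fh)$ is an IARA of nullity zero.

(iii) If $L$ is graded-simple, then $k$ is a field and $\fa$ is central simple over $k$. If in addition $\dim_k\fa<\infty$, then $G$ is finite.
\end{pro}

\begin{proof}
(i) The algebra $C_\Gamma=\bigoplus_{\gamma\in\Gamma}C^\gamma$ is a commutative twisted group algebra, given by a class in $\Ext(\Gamma,k^\times)$. Since $\Ext(\Lam,k^\times)\to\Ext(\Gamma,k^\times)$ is onto, $C_\Gamma$ is the $\Gamma$-part of a commutative twisted group algebra $\CA$ of $\Lam$ over $k$. It is untwisted when $\Lam$ is free.

Let $\fa$ be the part of $\Lam$-degree zero of $L\otimes_{C_\Gamma}\CA$. It is the direct sum of the spaces $\fa^{\rho(\lam)}:=L^\lam\otimes\CA^{-\lam}$, which depend only on $\rho(\lam)$. For a unit $u\in\CA^\lam$, the map $x\mapsto x\otimes u^{-1}$ is a bijection $L^\lam\to\fa^{\rho(\lam)}$. The map $x\mapsto(x\otimes u^{-1})\otimes u$ does not depend on $u$, and it is the required isomorphism.

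(ii) The centroid of a perfect algebra acts by self-adjoint operators. So, if $p:\CA\to C_\Gamma$ is the graded projection, $(x\otimes a,y\otimes b):=(p(ab)x,y)$ defines an invariant symmetric form. On $\fa$ it is graded, and it pairs $\fa^{\rho(\lam)}$ with $\fa^{-\rho(\lam)}$ as $L^\lam$ is paired with $L^{-\lam}$. The axioms of an IARA now follow from (L1), (L2) and Lemma \ref{basic}(iii).

(iii) Nonzero homogeneous elements of $C$ are bijective. So $k$ is a field and $C=C_\Gamma$. If $N\neq0$ is a graded ideal of $\fa$, then $[N,\fa]$ is a nonzero graded $k$-ideal and gives a graded ideal of $L$. Hence $\fa$ is graded-simple. A centroid element of $\fa$ of degree $\rho(\lam)$ gives one of $L$ of degree $\lam$, so the centroid of $\fa$ is $k$.

In a nonzero ideal of $\fa$ choose $x=x_1+\dots+x_n\neq0$ with the fewest homogeneous components. Suppose $n>1$. For homogeneous $m$ in the unital algebra generated by $\ad\fa$, the equation $mx_1=0$ forces $mx_2=0$. So $mx_1\mapsto mx_2$ defines a nonzero centroid element of nonzero degree, which is impossible. Thus $n=1$, and $\fa$ is simple.

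Finally let $\dim_k\fa<\infty$, and let $\kappa$ be the Killing form. The group $G$ is then finitely generated. A homomorphism $\theta:G\to\Z$ defines a derivation of $\fa$, say $\ad d$. For an invertible pair with $e\in\fa_\al^g$ we get $\kappa(d,h_\al)=\theta(g)\kappa(e,f)$. That is, $\theta(g)=\kappa(d,t_\al)$, where $t_\al\in\fh$ represents $\al$ with respect to $\kappa$. Both sides are additive in $(\al,g)$, and such pairs generate $Q(S)\oplus G$. Taking $\al=0$ gives $\theta=0$, so $G$ is finite.
\end{proof}

\begin{DEF}
We say that $L$ is of \emph{loop type} if $\Lam/\Gamma$ has finite exponent. Equivalently, $L\cong L_\rho(\fa,\CA)$ for some group $G$ of finite exponent.
\end{DEF}

\begin{rem}
Let $L$ be invariant of loop type, let $\Lam\cong\Z^\nu$, and suppose that $\F$ has enough roots of unity. Then $G$ is finite. A basis of $\Lam$ adapted to $\Gamma$ presents $L$ as the multiloop algebra of $\nu$ commuting automorphisms of finite order of the IARA $(\fa,\fh)$. They preserve the form and fix $\fh$ pointwise, so they satisfy conditions (A1)--(A4) of \cite{ahy}.
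\end{rem}

\section{\bf Linear and unitary algebras}\label{classical}

Let $A$ be a unital $\Lam$-graded associative algebra. The matrices $aE_{ij}$, $i\neq j\in I$, generate a Lie algebra $\fsl_I(A)$, graded by $Q(\dot A_I)\oplus\Lam$. We write $\psl_I(A)$ for its quotient by the centre.

Next let $a\mapsto\bar a$ be a graded involution of $A$ and let $\eta=\pm1$. Consider a graded right $A$-module
\[
V=X\oplus\bigoplus_{i\in I}(v_iA\oplus v_{-i}A),
\]
where the $v_j$ are free generators of degree $0$, and $X=0$ if $\eta=-1$. Let $\xi:V\times V\to A$ be a graded form with $\xi(xa,yb)=\bar a\xi(x,y)b$ and $\xi(y,x)=\eta\overline{\xi(x,y)}$. Assume that $X$ and the displayed planes are mutually orthogonal, that $\xi(v_j,v_j)=0$, and that $\xi(v_i,v_{-i})=1$ for $i\in I$.

Give $v_jA$ the weight $\ve_j$ and $X$ the weight $0$. The operators
\[
T_{x,y}:z\longmapsto x\xi(y,z)-\eta y\xi(x,z)
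\]
span a graded Lie algebra. Let $\eu(V,\xi)$ be the subalgebra generated by its spaces of nonzero weight, and let $\pu(V,\xi)$ be the quotient of $\eu(V,\xi)$ by its centre. The elements of weights $\ve_i+\ve_j$ (with $i\neq\pm j$), $2\ve_j$ and $\ve_j$ are uniquely of the form
\begin{equation}\label{coord}
T_{v_ia,v_j}\ \ (a\in A),\qquad T_{v_js,v_j}\ \ (\bar s=-\eta s),\qquad T_{x,v_j}\ \ (x\in X).
\end{equation}
We call $a$, $s$ and $\xi(x,x)$ their \emph{coefficients}. The coefficient of $aE_{ij}$ is $a$.

A homogeneous element $e$ whose coefficient is a unit is invertible. For $e=T_{x,v_j}$ take $f=2T_{v_{-j},x'}$ with $x'=x\xi(x,x)^{-1}$. In the other cases take the operator whose blocks are the inverses of the nonzero blocks of $e$. In each case $[e,f]$ acts on vectors of weight $\mu$ as $\pair\mu\al$. Note also that a symmetric central element of $A$ defines an element of the centroid of $\pu(V,\xi)$.

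We now give a criterion for recognizing these algebras. Fix a classical presentation of $S$. Put $\Pi=\{\ve_i\}$ for $\dot A_I$, and $\Pi=\{0,\pm\ve_i\}$ otherwise. In type $\dot A_I$ all references to involutions and to negatives of elements of $\Pi$ are to be omitted, and every element counts as skew.

\begin{DEF}
An \emph{envelope} of an $(S,\Lam)$-algebra $L$ is a $Q$-graded associative algebra $\CE$ with a graded involution $*$, together with the following.
\begin{itemize}
\item Orthogonal idempotents $p_\mu$, $\mu\in\Pi$, of degree $0$, such that $p_\mu^*=p_{-\mu}$, $\CE=\bigoplus p_\mu\CE p_\nu$, and $p_\mu\CE p_\nu$ has weight $\mu-\nu$.
\item A graded Lie algebra $\tilde L$ of skew elements, generated by its spaces of nonzero weight, with a graded epimorphism $\tilde L\to L$ which is bijective in nonzero weights.
\end{itemize}
We identify $\tilde L_\al$ with $L_\al$ for $\al\neq0$. For every invertible pair with $e\in L_\al$ we require that
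\begin{equation}\label{E}
ef-fe=\sum_{\mu\in\Pi}\pair\mu\al p_\mu .
\end{equation}
The envelope is \emph{full} if every skew element of nonzero weight lies in $\tilde L$.
\end{DEF}

Call $r\in p_\mu\CE p_\nu$ a \emph{link} if there is $r^{-1}\in p_\nu\CE p_\mu$ with $rr^{-1}=p_\mu$ and $r^{-1}r=p_\nu$. Let $(e,f)$ be as in (\ref{E}) and suppose that $n=\pair\mu\al>0$. Then $ep_\mu=0=fp_{\mu-n\al}$, and $\fsl_2$-theory shows that
\begin{equation}\label{link}
p_\mu e^np_{\mu-n\al}\hbox{ is a link, with inverse }(n!)^{-2}p_{\mu-n\al}f^np_\mu .
\end{equation}
We shall also use that a nonzero difference $\mu-\nu$ of elements of $\Pi$ has no other such expression than $(-\nu)-(-\mu)$.

\begin{lem}\label{full}
Suppose that $|I|\geq3$ and that $\CE$ is generated by $\tilde L$ and the $p_\mu$. Then $\CE$ is full.
\end{lem}

\begin{proof}
Call $\mu,\nu\in\Pi$ \emph{apart} if $\mu\neq\pm\nu$, and in that case put $P_{\mu\nu}=p_\mu L_{\mu-\nu}p_\nu$. By $\fsl_2$-theory, $L_{2\ve_i}=[L_{\ve_i-\ve_j},L_{\ve_i+\ve_j}]$. So the $P_{\mu\nu}$ and the $p_\mu$ generate $\CE$.

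Let $\mu,\nu,\pi$ be pairwise apart, $x\in L_{\mu-\nu}$ and $y\in L_{\nu-\pi}$. Then $xp_\pi=0$, so $p_\mu xp_\nu yp_\pi=p_\mu[x,y]p_\pi$. Thus
\begin{equation}\label{compose}
P_{\mu\nu}P_{\nu\pi}\sub P_{\mu\pi}.
\end{equation}
Next let $\kappa\neq0$ be apart from $\mu$ and $\nu$. If $\mu\neq0$, then by (\ref{link}) $P_{\mu\kappa}$ contains a link with inverse in $P_{\kappa\mu}$. Together with (\ref{compose}) this gives $P_{\mu\nu}\sub P_{\mu\kappa}P_{\kappa\nu}$. If $\mu=0$ we argue in the same way with $\nu$.

Consider a product $P_{\mu_0\mu_1}P_{\mu_1\mu_2}P_{\mu_2\mu_3}$. It can be shortened by (\ref{compose}) unless $\mu_2=\pm\mu_0$ and $\mu_3=\pm\mu_1$. In that case choose $\kappa\neq0$ apart from $\mu_0$ and $\mu_1$, and factor the middle term through $\kappa$. The product then lies in $P_{\mu_0\kappa}P_{\kappa\mu_3}$. Hence, for $\mu\neq\pi$, the space $p_\mu\CE p_\pi$ is spanned by products of at most two factors.

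If $\mu,\pi$ are apart, it follows that $p_\mu\CE p_\pi=P_{\mu\pi}$. A skew element of weight $\mu-\pi$ is determined by this block, so it lies in $\tilde L$. If $\pi=-\mu$, the space is spanned by the elements $p_\mu xp_\nu yp_{-\mu}=xy$ with $x\in L_{\mu-\nu}$ and $y\in L_{\nu+\mu}$. The skew part of $xy$ is $\frac12[x,y]\in\tilde L$.
\end{proof}

\begin{pro}\label{model}
Suppose that $L$ has a full envelope.

(i) In type $\dot A_I$, $L\cong\psl_I(A)$, where $A$ is predivision with support $\Lam$.

(ii) In the other types, $L\cong\pu(V,\xi)$, with $\eta=-1$ exactly in type $C_I$.

(iii) In both cases the coefficients of invertible elements are units.

(iv) In types $B_I$ and $D_I$ we have $2\Lam\sub\Gamma$.
\end{pro}

\begin{proof}
Fix an index $1\in I$. Write $p_j=p_{\ve_j}$, $A=p_1\CE p_1$ and $v_1=p_1$. By (\ref{link}) there are homogeneous links $v_i\in p_i\CE p_1$ for all $i\in I$.

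(i) Choose the splitting so that the $v_i$ have $\Lam$-degree $0$. The elements $v_iv_j^{-1}$ are matrix units, which identify $\CE$ with the algebra of finitary matrices over $A$. By fullness $\tilde L=\fsl_I(A)$. The assertion on $A$ follows from (L1), (L2) and (\ref{link}).

(ii) There is a homogeneous link $w\in p_{-1}\CE p_1$ with $w^*=\eta w$. In type $C_I$ take an invertible element of $L_{-2\ve_1}$. In types $B_I$ and $BC_I$ take $f^2$, with $f\in L_{-\ve_1}$ invertible. In type $D_I$ take a product of two links through $p_2$; it is symmetric by fullness, because $L_{-2\ve_1}=0$. The weights of the $v_i$, $i\neq1$, and of $w$ form a basis of $Q(S)$, provided we replace $w$ by $f$ in types $B_I$ and $BC_I$. So we may assume that all these elements have $\Lam$-degree $0$. Put
\begin{gather*}
V=\CE p_1,\qquad X=p_0V,\qquad v_{-i}=(v_i^*)^{-1}w,\\
\bar a=w^{-1}a^*w,\qquad x^\dag=w^{-1}x^*,\qquad \xi(x,y)=x^\dag y .
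\end{gather*}
These data have the properties listed at the start of the section, and $p_jV=v_jA$. For $x,y\in V$, left multiplication by $xy^\dag$ is the operator $x\xi(y,\cdot)$, and $(xy^\dag)^*=\eta yx^\dag$.

Let $\nu\in\Pi$, $\nu\neq-\ve_j$. The skew elements of weight $\nu+\ve_j$ are the $r=r_1-r_1^*$ with $r_1\in p_\nu\CE p_{-j}$. Since $v_j^\dag$ is a link, these $r_1$ are exactly the $xv_j^\dag$ with $x\in p_\nu V$, and then $r$ acts on $V$ as $T_{x,v_j}$. If $r\neq0$, then $rp_{-j}\neq0$ and so $rv_{-j}\neq0$. By fullness, the action on $V$ is therefore an epimorphism $\tilde L\to\eu(V,\xi)$ which is bijective in nonzero weights. This proves (ii).

(iii) This follows from (\ref{link}) and the formula $T_{x,v_j}^2v_{-j}=-v_j\xi(x,x)$.

(iv) Here $\eta=1$ and $L_{2\ve_j}=0$. By (\ref{coord}), $A$ has no nonzero skew elements. So $A$ is commutative with trivial involution, and the degrees of its homogeneous units lie in $\Gamma$. By (iii), twice the $\Lam$-degree of any invertible element of $L$ is such a degree. The $\Lam$-degrees of invertible elements generate $\Lam$.
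\end{proof}

\section{\bf IARA's whose type is not small}

Let $L$ be an $(S,\Lam)$-algebra. If $S$ is finite, then $L$ is an $S$-graded Lie algebra with the grading subalgebra $\dot\fg$ of Lemma \ref{basic}(ii). We need the following part of the recognition theorems, in which the $\Lam$-grading plays no role. See \cite{bm} for the simply laced types, \cite{bz} for the other reduced types, and \cite[Chapter 3]{abg} for type $BC_r$. The centroids are computed in \cite[Theorem 5.15]{bn}.

\begin{thm}[Berman--Moody, Benkart--Zelmanov, Allison--Benkart--Gao]\label{recog}
Let $S$ be finite.

(a) Suppose that $S$ has type $A_r$, $B_r$ or $BC_r$ with $r\geq3$, or type $C_r$ or $D_r$ with $r\geq4$. Then $L$ is a central quotient of an algebra $\fsl_I(A)$ or $\eu(V,\xi)$ formed from ungraded data. The subalgebra $\dot\fg$ lifts to it, and $h_\al$ acts as $\pair\mu\al$ on the vectors of weight $\mu\in\Pi$ of the module $A^I$ or $V$.

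(b) If $S$ has type $E$, $F$ or $G$, then $L_\al=C\dot\fg_\al$ for every long root $\al$. In type $E$ all roots count as long.
\end{thm}

Let $S$ be finite and let $L'$ be a perfect central extension of $L$. Then $\dot\fg$ lifts uniquely to $L'$. Write $h'_\al$ for the lift of $h_\al$. The algebra $L'$ is generated by its weight spaces $L'_\al$, $\al\in S$, which we identify with the $L_\al$.

\begin{lem}\label{rigid}
Suppose that $L'$ is a Lie subalgebra of an associative algebra in which the elements of each $L'_\al$, $\al\in S$, are nilpotent. Then $[e,f]=h'_\al$ in $L'$ for every invertible pair with $e\in L_\al$.
\end{lem}

\begin{proof}
The element $z=[e,f]-h'_\al$ is central in $L'$. Let $L'$ act by left multiplication on the unital hull of the associative algebra. Each of $[e,f]$ and $h'_\al$ is, up to a factor $\frac12$, the middle element of an $\fsl_2$-triple of $L'$ whose other members are nilpotent. So on any nonzero submodule each of them is diagonalizable, with a finite rational spectrum symmetric about $0$. Hence $z$ is diagonalizable. Its eigenspaces are submodules, and on each of them the two spectra differ by translation by the eigenvalue. Thus $z=0$.
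\end{proof}

\begin{pro}\label{large}
If $S$ is classical and not small, then $L$ has a full envelope.
\end{pro}

\begin{proof}
We first find a perfect central extension $L'$ of $L$ and a faithful $L'$-module $W=\bigoplus_{\mu\in\Pi}W_\mu$ on which $[e,f]$ acts by the scalars $\pair\mu\al$, for every invertible pair with $e\in L_\al$. For finite $S$ this is provided by Theorem \ref{recog}(a) and Lemma \ref{rigid}.

For infinite $I$ take $L'=L$ and
\[
W_\mu=\prod_{j\in I}L_{\mu-\ve_j}\Big/\bigoplus_{j\in I}L_{\mu-\ve_j},
\]
with the componentwise adjoint action. If $\mu+\al\notin\Pi$, then $\mu+\al-\ve_j\notin S\cup\{0\}$ for almost all $j$, so $W$ is a module. Also $\pair{\mu-\ve_j}\al=\pair\mu\al$ for almost all $j$. Given $\al\in S$, choose $\mu\in\Pi$ with $\pair\mu\al<0$. For almost all $j$, the element $\be=\mu-\ve_j$ is a root with $\pair\al\be<0$, and then an invertible element of $L_\be$ acts injectively on $L_\al$. So $L_\al$ acts faithfully on $W$. The kernel of the action thus has weight $0$, and it is zero.

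Let $\pi_\mu$ be the projection onto $W_\mu$, and write the basis of the group algebra $\F[Q]$ as $t^q$. Give $(\End W\times(\End W)^{\rm op})\otimes\F[Q]$ the exchange involution and the grading of the second factor. Put $p_\mu=(\pi_\mu,\pi_{-\mu})\otimes1$. Let $\tilde L$ be the Lie algebra generated by the elements $(x,-x)\otimes t^q$, where $x\in L_\al$ is homogeneous of degree $q$ and $\al\in S$. In type $\dot A_I$ omit the opposite algebra.

Setting $t^q=1$ gives a graded epimorphism $\tilde L\to L$. A homogeneous element of its kernel comes from a central element of $L'$, so it has weight $0$. Equation (\ref{E}) holds by the choice of $W$. Hence the algebra generated by $\tilde L$ and the $p_\mu$ is an envelope. It is full by Lemma \ref{full}.
\end{proof}

\begin{pro}\label{exc}
If $S$ has type $E$, $F_4$ or $G_2$, then $m\Lam\sub\Gamma$ with $m=1$, $2$ or $3$, respectively.
\end{pro}

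\begin{proof}
Choose the splitting so that $\dot\fg\sub L^0$, and take $e_\al\in\dot\fg_\al$ and $f_\al\in\dot\fg_{-\al}$ with $[e_\al,f_\al]=h_\al$. Let $(e,f)$ be an invertible pair with $e\in L_\be^\lam$.

If $\be$ is long, Theorem \ref{recog}(b) gives $e=ce_\be$ and $f=c'f_\be$ with $c\in C^\lam$ and $c'\in C^{-\lam}$. Then $cc'h_\be=h_\be$, so $cc'=1$ and $\lam\in\Gamma$.

If $\be$ is short, take a long root $\al$ with $\pair\al\be=m$. The element $(\ad f)^me_\al$ is nonzero. Its weight is a long root and its $\Lam$-degree is $-m\lam$. So $m\lam\in\Gamma$ by (L2) and the first case.
\end{proof}

\section{\bf Graded-simple cores and the realization theorem}

In the small types we use the structure theory of simple Lie algebras.

\begin{thm}[Zelmanov, Herstein, Beidar--Bre\v sar--Chebotar--Martindale]\label{zelmanov}
Let $\fa$ be an infinite dimensional central simple Lie algebra over a field $k$ of characteristic zero. Suppose that $\fa$ has a nontrivial $\Z$-grading with finite support.

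(a) There is an associative $k$-algebra $\CB$ with involution, either simple or of the form $\CB_1\times\CB_1^{\rm op}$ with $\CB_1$ simple and the exchange involution, with the following property. If $K$ is its space of skew elements, then $\fa'=[K,K]$ is perfect, generates $\CB$, and is isomorphic to $\fa$ modulo its centre.

(b) Let $\Omega$ be an algebraic closure of $k$. Every automorphism of the $\Omega$-algebra $\fa\otimes_k\Omega$ is induced by an automorphism of $\CB\otimes_k\Omega$ which preserves $\fa'\otimes_k\Omega$.
\end{thm}

Part (a) is \cite[Theorem 1]{zel} combined with \cite[Chapters 1 and 2]{her}. Zelmanov lists the algebras attached to a symmetric bilinear form separately, but they too have the form in (a); see for instance \cite{hennig}. The symmetric elements of the centroid of $\CB$ act on $\fa$, so they form the field $k$. Hence $\CB\otimes_k\Omega$ is an infinite dimensional central simple algebra, or the product of one with its opposite. For such a simple algebra $B$, the automorphisms of $[K,K]$ modulo its centre come from automorphisms of $B$. Those of $[B,B]$ modulo its centre come from automorphisms or from negatives of anti-automorphisms. These are Herstein's Lie map conjectures \cite{bbcm}, \cite[Chapter 6]{bcm}, and they give (b).

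\begin{pro}\label{simple}
Let $\fa$ be an $(S,G)$-algebra which is simple and infinite dimensional over its centroid $k$, where $k$ has degree zero. Suppose that $S$ is small or has type $F_4$ or $G_2$. Then one of the following holds.

(i) $S$ is small and, for some classical presentation of $S$, the algebra $\fa$ has a full envelope in which all the data are $k$-linear.

(ii) $S$ has type $G_2$ and $\fa$ is not division.
\end{pro}

\begin{proof}
The eigenspaces of $\ad h_\al$ form a finite $\Z$-grading, so Theorem \ref{zelmanov} applies. We use the notation introduced before Lemma \ref{rigid}.

\emph{Step 1: $\CB$ is graded.} For $q\in Q(S)\oplus G$, let $\CB^q$ be spanned by the products, of total degree $q$, of homogeneous elements of the spaces $\fa'_\al$, $\al\in S$. These subspaces span $\CB$ and are stable under the involution.

A character $\chi:Q(S)\oplus G\to\Omega^\times$ defines an automorphism of $\fa\otimes_k\Omega$, which is induced by an automorphism $\sigma$ of $\CB\otimes_k\Omega$. If $x\in\fa'_\al$ has degree $q$, then $x=\frac12[h'_\al,x]$. This bracket depends only on the images of its entries in $\fa$, so $\sigma(x)=\chi(q)x$. Thus $\sigma$ acts on $\CB^q$ as $\chi(q)$. The characters separate points, so the sum of the $\CB^q$ is direct.

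\emph{Step 2: the idempotents.} A skew element of nonzero weight is a multiple of its bracket with some $h'_\al$, so it lies in $\fa'$. In particular, for $e\in\fa'_\al$ the skew element $e^3$ lies in $\fa'_{3\al}=0$. Hence Lemma \ref{rigid} applies. Moreover the commuting elements $h'_\al$ satisfy polynomials with distinct integer roots. So the unital hull of $\CB$ contains orthogonal idempotents $p_\mu$ of degree $0$, indexed by finitely many weights $\mu$, with
\[
\sum_\mu p_\mu=1,\qquad h'_\al=\sum_\mu\pair\mu\al p_\mu,\qquad p_\mu^*=p_{-\mu}.
\]

\emph{Step 3: the weights.} Put $\CB_1=\CB$ if $\CB$ is simple, and let $\Sigma=\{\mu\mid p_\mu\CB_1\neq0\}$. By $\fsl_2$-theory, $\Sigma$ is a saturated set of integral weights of $S$. Every root is a difference of two of its elements. Since $\CB_1$ is prime, $p_\mu\CB_1p_\nu\neq0$ for all $\mu,\nu\in\Sigma$. If $\mu\neq\pm\nu$ and $r\neq0$ lies in this space, then $r-r^*$ is a nonzero skew element of weight $\mu-\nu$. Therefore
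\begin{equation}\label{diff}
\mu-\nu\in S\quad\hbox{for all }\mu,\nu\in\Sigma\hbox{ with }\mu\neq\pm\nu .
\end{equation}
Let $S'=\{\al\in S\mid2\al\notin S\}$. If $\mu\in\Sigma$, $\al\in S'$ and $\pair\mu\al\geq2$, then $\mu-2\al\in\Sigma$, and (\ref{diff}) forces $\mu=\al$. So each nonzero element of $\Sigma$ is a root of $S'$ or a minuscule weight of $S'$.

If $S=BC_r$, then $S'=C_r$, and by saturation $\Sigma$ contains $0$ and all $\pm\ve_i$. By (\ref{diff}) it contains no root of $C_r$. So $\Sigma=\Pi$.

Now let $S$ be reduced. By (\ref{diff}), and because roots are differences of elements of $\Sigma$, the set $\Sigma$ lies in one coset of $Q(S)$. If this coset is nontrivial, $\Sigma$ is the minuscule orbit in it. This orbit is $\{\pm\ve_i\}$ for $C_1$, $C_2$ and $C_3$, and it is $\{\ve_i\}$ or $\{-\ve_i\}$ for $A_2$.

If the coset is trivial, $\Sigma$ consists of $0$, the short roots, and possibly the long roots. By (\ref{diff}), it cannot contain two orthogonal long roots. Nor can it contain two roots of equal length at an angle of $120^\circ$, unless they are short roots of $G_2$. Hence $\Sigma$ consists of $0$ and the short roots, and $S$ is $B_1$, $B_2$ or $G_2$.

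\emph{Step 4: conclusion.} We have excluded $F_4$. In type $A_2$ we have $\Sigma\neq-\Sigma$, so $\CB$ has two simple ideals, and the one with weights $\ve_i$ is a full envelope. In the other small types the unital hull of $\CB$ is a full envelope.

In type $G_2$ choose short roots $\mu,\nu$ such that $\al=\mu-\nu$ is short, and a homogeneous $r\neq0$ in $p_\mu\CB p_\nu$. Then $e=r-r^*$ is a nonzero homogeneous element of $\fa'_\al$ with $e^2=0$. As $h'_\al$ has the eigenvalue $2$ on $\CB$, Lemma \ref{rigid} shows that $e$ is not invertible.
\end{proof}

We can now prove the realization theorem. By Proposition \ref{core}, it applies to the centreless cores of IARA's.

\begin{thm}\label{main}
Let $L$ be an $(S,\Lam)$-algebra. Suppose that $S$ is not small, or that $L$ is graded-simple. Then at least one of the following holds.
\begin{itemize}
\item[(i)] $L\cong L_\rho(\fa,\CA)$, where $\fa$ is graded by a group of finite exponent. If $L$ is invariant, $\fa$ is an IARA of nullity zero.
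\item[(ii)] $S$ has type $\dot A_I$ and $L\cong\psl_I(A)$, where $A$ is predivision with support $\Lam$, that is, a crossed product of $A^0$ by $\Lam$.
\item[(iii)] $S$ has type $C_I$ or $BC_I$ and $L\cong\pu(V,\xi)$.
\end{itemize}
Case (i) always holds with exponent $1$ in type $E$, with exponent dividing $2$ in types $B_I$ $(|I|\geq3)$, $D_I$ $(|I|\geq4)$ and $F_4$, and with exponent dividing $3$ in type $G_2$.
\end{thm}

\begin{proof}
If $S$ is not small, combine Propositions \ref{large}, \ref{model}, \ref{exc} and \ref{loop}.

Let $S$ be small and $L$ graded-simple. Write $L\cong L_\rho(\fa,\CA)$ as in Proposition \ref{loop}. If $\dim_k\fa<\infty$, then (i) holds. Otherwise $\fa$ has a $k$-linear full envelope $\CE$ by Proposition \ref{simple}. The description of the invertible pairs of a loop algebra shows that $L_\rho(\CE,\CA)$ is a full envelope of $L$. Now apply Proposition \ref{model}; the presentations $B_1$ and $B_2$ give case (i).
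\end{proof}

\begin{cor}
Every $(S,\Lam)$-algebra has a graded quotient which is an $(S,\Lam)$-algebra of one of the forms (i)--(iii), with the same support in nonzero weights.
\end{cor}

\begin{proof}
By Lemma \ref{basic}(i) and Zorn's lemma there is a maximal graded ideal, and it contains no invertible element. Apply the theorem to the quotient.
\end{proof}

In finite nullity and reduced type, the exceptions to affinization are confined to untwisted root systems.

\begin{cor}\label{twisted}
Let $L$ be as in Theorem \ref{main}, with $S$ reduced and $\Lam$ finitely generated. If $L$ is not of loop type, then $S$ has type $A$ or $C$, and $L_\al^\lam\neq0$ for all $\al\in S$ and $\lam\in\Lam$.
\end{cor}

\begin{proof}
Only case (iii), with $S=C_I$ and $\eta=-1$, needs an argument. If $|I|=1$, replace $A$ by the subalgebra generated by its symmetric elements; this does not change $L$. By Proposition \ref{model}(iii), $A$ is then predivision with support $\Lam$, for any $I$. Suppose that $L_{2\ve_j}^\lam=0$, so that all elements of $A^\lam$ are skew. We show that $L$ is of loop type.

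Take a unit $u\in A^\lam$, and put $a^\sharp=u^{-1}\bar au$ and $B=A^0$. For $b\in B$, the equation $\overline{ub}=-ub$ says that $b^\sharp=b$. As $\sharp$ is a graded anti-automorphism, $B$ is commutative. For a homogeneous unit $v$ we have $v^\sharp\in Bv$, so $vbv^{-1}=(vbv^{-1})^\sharp=v^{-1}bv$. Hence $A^{2\Lam}$ centralizes $B$.

Let $x,y\in A^{2\Lam}$ be homogeneous units, and write $xy=qyx$ with $q\in B$. Applying $\sharp$ gives $yx=qxy$, so $q^2=1$. Therefore $A^{4\Lam}$ is central in $A^{2\Lam}$. The homogeneous units of $A$ thus act on $A^{4\Lam}$ by conjugation through the finite group $\Lam/2\Lam$, say of order $n$. The product $z$ of the $n$ conjugates of a unit of degree $4\mu$ is central. Then $z\bar z$ is a symmetric central unit of degree $8n\mu$, and so $8n\Lam\sub\Gamma$.
\end{proof}

\section{\bf Division IARA's}

\begin{thm}\label{division}
For any root system $S$ and any abelian group $\Lam$, a division $(S,\Lam)$-algebra is isomorphic to one of the following.
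\begin{itemize}
\item[(a)] $L_\rho(\fa,\CA)$, where $G$ is finite and $\fa$ is a division $(S,G)$-algebra which is finite dimensional and central simple over a field $k=\CA^0$.
\item[(b)] $\psl_I(D)$, where $D$ is a graded division algebra and $|I|\geq2$.
\item[(c)] $\pu(V,\xi)$ over a graded division algebra $D$ with involution, where $\xi(x,x)\neq0$ for all nonzero homogeneous $x\in X$. The degenerate types $D_1$ and $D_2$ are excluded.
\end{itemize}
Conversely each of these, graded by the group which its support generates, is a division $(S,\Lam)$-algebra.
\end{thm}

\begin{proof}
The converse follows from the descriptions of invertible elements in Sections 2 and 3.

Let $L$ be division. It is graded-simple, so $L\cong L_\rho(\fa,\CA)$ with $\fa$ division and central simple over $k$. If $\dim_k\fa<\infty$, we have (a) by Proposition \ref{loop}(iii). Suppose not. Then $S$ is not of type $E$, by Theorem \ref{recog}(b), and not of type $F_4$ or $G_2$, by Proposition \ref{simple}. So $L$ has a full envelope, as in the proof of Theorem \ref{main}. In the model of Proposition \ref{model}, the coefficient of every nonzero homogeneous root vector is a unit. If $|I|\geq2$, this gives (b) or (c) at once.

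Let $|I|=1$ and $X\neq0$. Take nonzero homogeneous elements $x\in X$ and $a\in A$. Then $xa\neq0$, because $\xi(x,x)$ is a unit. So $\bar a\xi(x,x)a$ is a unit. Thus every nonzero homogeneous element of $A$ has a left inverse, and we have (c).

There remains the presentation $C_1$. Let $J$ be the space of symmetric elements of $A$. Its nonzero homogeneous elements are units. Without changing $L$, we may assume that $J$ generates $A$. We may also factor out the largest graded ideal consisting of skew elements. If $A$ is now a graded division algebra, we have (c).

Otherwise let $a\neq0$ be a homogeneous nonunit. Each of $a\bar a$ and $\bar aa$ is zero or a unit, and they are not both units. So $a\bar aa=0$, and both are zero. In particular $a$ has no one-sided inverse. It follows that the homogeneous nonunits span a nonzero graded ideal. This ideal does not consist of skew elements, so we can choose $a$ with $t=a+\bar a\neq0$.

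Then $t$ is a unit and $at=a^2=ta$. So $p=at^{-1}$ is an idempotent of degree $0$ with $p+\bar p=1$. For homogeneous $j\in J$, the elements $pj\bar p$ and $\bar pjp$ are symmetric and have square zero, so they vanish. Hence $p$ is central, and $A=D\times D^{\rm op}$ with $D=pA$ and the exchange involution. Since $d+\bar d$ is a unit for every nonzero homogeneous $d\in D$, the algebra $D$ is a graded division algebra. Projection to $D$ gives $L\cong\psl_2(D)$.
\end{proof}

\begin{thm}\label{trace}
The centreless cores of weakly division IARA's are exactly the following algebras, with $\Lam$ torsion free: those of Theorem \ref{division}(a), and those of Theorem \ref{division}(b) and (c) for which $1\notin[D,D]$. In particular, the centreless core of every division IARA is among them.
\end{thm}

\begin{proof}
By Remark \ref{reading}, we must decide which of the algebras are invariant. They are graded-simple, so a nonzero graded invariant form is nondegenerate.

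In case (a), choose an $\F$-linear map $\tau:k\to\F$ with $\tau(1)=1$, and extend it by zero to the other homogeneous spaces of $\CA$. With $\kappa$ the Killing form, use $(x\otimes a,y\otimes b)=\tau(\kappa(x,y)ab)$.

In cases (b) and (c), suppose that $1\notin[D,D]$. There is a linear map $\tau:D\to\F$ with $\tau(1)=1$ which vanishes on $[D,D]$ and on all $D^\lam$, $\lam\neq0$. Graded $D$-modules are free and our operators have finite rank. So $\tau(\tr(xy))$ is a well defined graded invariant form. It passes to the quotient by the centre, and $(h_\al,h_\al)$ is a positive integer.

Conversely, suppose that $L$ in (b) or (c) is invariant. The centre $Z$ of $D$ is a graded field, and it is a domain because $\Lam$ is torsion free. In a nonzero ideal of $D$, take an element with the fewest homogeneous components and normalize one component to be $1$. That element is central. Hence $D'=D\otimes_Z{\rm Frac}(Z)$ is simple. If $D'$ is finite dimensional over its centre, the reduced trace shows that $1\notin[D,D]$. So assume that it is not.

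Let $\al=\ve_1-\ve_2$ in (b). In (c) let $\al=2\ve_1$, which is a root because the involution is nontrivial. Take an invertible pair with $e\in L_\al$. The spaces $L_{\pm\al}$ act on a free module of rank two. In a basis $v,fv$ of this module we have $e=E_{12}$, $f=E_{21}$, $L_\al=JE_{12}$ and $L_{-\al}=JE_{21}$. Here $J=D$ in (b). In (c), $J$ is the space of symmetric elements for the graded involution $a\mapsto c^{-1}\bar ac$, where $c=\xi(v,fv)$.

Put $\tau(j)=(jE_{12},f)$ for $j\in J$, so that $\tau(1)\neq0$. In (c), extend $\tau$ by zero on the skew elements. For $a,b\in J$ the element
\[
[aE_{12},bE_{21}]-[bE_{12},aE_{21}]=[a,b](E_{11}+E_{22})
\]
commutes with $f$. Invariance gives $\tau([[a,b],J])=0$, and hence $\tau([[a,b],D])=0$. The identity $[xy,d]=[x,yd]+[y,dx]$ shows that $\{x\in D\mid\tau([x,D])=0\}$ is a subalgebra. So it contains the graded subalgebra $N$ generated by $Z$ and $[J,J]$.

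We claim that $[J,J]$ generates $D'$ over its centre. In (b) this is in \cite[Chapter 1]{her}. In (c), the commutators of symmetric elements of $D'$ span a Lie ideal of the space $K'$ of skew elements. This ideal is not central, for otherwise $D'$ would satisfy a polynomial identity \cite{am} and would be finite dimensional by Kaplansky's theorem. So it contains $[K',K']$, which generates $D'$ \cite[Chapter 2]{her}.

Thus $D/N$ is a torsion $Z$-module. Being graded, it is also free, so $N=D$. Therefore $\tau([D,D])=0$ and $1\notin[D,D]$.
\end{proof}

In particular, the theorem of \cite{abfp2} persists for every rank, grading group and field.

\begin{cor}
Let $L$ be an $(S,\Lam)$-algebra with $\dim L_\al^\lam\leq1$ for all $\al\in S$. If $S$ is not of type $A$, then $L$ is of loop type.
\end{cor}

\begin{proof}
The algebra is division, and only case (c) is in question. Here $|I|\geq2$ or $X\neq0$, so $\dim D^\lam\leq1$. Homogeneous elements of $D$ are then symmetric or skew, so they commute up to sign. Their squares are symmetric and central. Since $2\Lam$ lies in the support of $D$, we get $4\Lam\sub\Gamma$.
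\end{proof}

\section{\bf Gluing along affine diagrams}

We now give a construction which raises the nullity by one and reaches every IARA of finite rank, including those of small type. Fix an abelian group $\Lam'$ and an affine generalized Cartan matrix $(a_{ij})_{0\leq i,j\leq r}$. Let $\al_0,\dots,\al_r$ be the standard basis of $\Z^{r+1}$, so that $\pair{\al_j}{\al_i}=a_{ij}$. Let $\delta$ be the positive generator of the radical of the associated positive semidefinite form.

\begin{DEF}
A \emph{foundation} $\mathbf P$ consists of Lie algebras $P_i=\bigoplus_{n=-2}^2P_i(n)$, $0\leq i\leq r$, graded by $\Z\oplus\Lam'$, with $P_i(1)\neq0$ and with a common part $P_i(0)=\fm$. Each $P_i$ has a nondegenerate graded invariant symmetric form, and these forms agree on $\fm$. We require elements $h_i\in\fm$ of degree $0$, with $(h_i,h_i)\neq0$, such that the following hold.
\begin{itemize}
\item[(F1)] $h_i$ acts on $P_j(n)$ as the scalar $na_{ij}$.
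\item[(F2)] For $n=1,2$, every nonzero homogeneous space of $P_i(n)$ contains an element $e$ with $[e,f]=h_i/n$ for some $f$ of the opposite degree.
\item[(F3)] For $i\neq j$ there is a $P_i$-module, on which $h_i$ is diagonalizable with finitely many eigenvalues, containing a copy of the $\fm$-module $P_j(1)$ which is annihilated by $P_i(-1)$.
\end{itemize}
Let $\fG$ be the amalgam of the $P_i$ over $\fm$, modulo the relations
\[
[P_i(1),P_j(-1)]=0,\qquad(\ad P_i(\pm1))^{1-a_{ij}}P_j(\pm1)=0\qquad(i\neq j).
\]
It is graded by $\Z^{r+1}\oplus\Lam'$, with $P_i(n)$ in degree $n\al_i$. Let $L(\mathbf P)$ be the subalgebra generated by the spaces $\fG_\be$, $\be\in\Z^{r+1}\setminus\Z\delta$, modulo its centre.
\end{DEF}

Condition (F3) involves only two nodes at a time. It holds whenever $P_i$ and $P_j$ are the subalgebras attached to the simple roots in a Lie algebra with a finite root system of rank two. So for $r\geq2$ any compatible family of such rank two algebras is a foundation. No condition on triples of nodes is imposed.

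\begin{thm}\label{glue}
(i) For every foundation $\mathbf P$, the algebra $L(\mathbf P)$ is an invariant $(S,\Lam)$-algebra, where $S$ has rank $r$ and $\Lam$ is a subgroup of $\Z\delta\oplus\Lam'$ which projects onto $\Z\delta$. The spaces $P_i(n)$, $n\neq0$, embed in it. In particular, if $\Lam'$ is torsion free, $L(\mathbf P)$ is the centreless core of an IARA.

(ii) Let $L$ be an invariant $(S,\Lam)$-algebra with $S$ finite, and let $\Lam'$ be a subgroup with $\Lam/\Lam'\cong\Z$. Then $L\cong L(\mathbf P)$ for a foundation over $\Lam'$. If $\Lam\cong\Z^\nu$, each $P_i$ becomes an IARA of rank one and nullity less than $\nu$ when the central elements and degree derivations of $\Lam'$ are adjoined.
\end{thm}

\begin{proof}
(i) We first show that the amalgam does not collapse. The space
\[
\bigoplus_iP_i(-1)\ \oplus\ \fm\ \oplus\ \bigoplus_iP_i(1),
\]
with $[P_i(1),P_j(-1)]=0$ for $i\neq j$, is a local Lie algebra with a nondegenerate invariant form. There is a maximal $\Z$-graded Lie algebra generated by this local part, and the form extends uniquely to a graded invariant form on it. See \cite[Propositions 4 and 7]{kac68} or the proof of \cite[Theorem 2.2]{kac}; finite dimensionality is not used there. Let $\fK$ be the quotient by the radical. It is graded by $\Z^{r+1}\oplus\Lam'$ and has the same local part.

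By $\fsl_2$-theory, $P_i(\pm2)=[P_i(\pm1),P_i(\pm1)]$. So $P_i$ and $\bigoplus_n\fK_{n\al_i}$ are generated by the same local part, and both have nondegenerate forms. Hence they are isomorphic.

For $i\neq j$, consider the $P_i$-module $N=\bigoplus_{n\geq0}\fK_{\al_j+n\al_i}$. It is generated by $P_j(1)$. If $n>0$ and $x\in\fK_{\al_j+n\al_i}$ is annihilated by $P_i(-1)$, then $x$ is orthogonal to
\[
\fK_{-\al_j-n\al_i}=[P_i(-1),\fK_{-\al_j-(n-1)\al_i}],
\]
so $x=0$. Thus $N$ is the quotient of the module induced from $P_j(1)$ by the largest submodule which meets $P_j(1)$ trivially. It is therefore a subquotient of the module in (F3), and $h_i$ has finitely many eigenvalues on it. These are symmetric about $0$, so $\fK_{\al_j+n\al_i}=0$ for $n>-a_{ij}$. The opposite spaces vanish by duality. The defining relations of $\fG$ thus hold in $\fK$, and we obtain an epimorphism $\fG\to\fK$. In particular the $P_i$ embed in $\fG$.

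The algebra $\fG$ is generated by its local part. So the coordinates of any $\be$ with $\fG_\be\neq0$ are all nonnegative or all nonpositive, and $\fG_{n\al_i}=P_i(n)$. Take $e\in P_i(1)$ and $f$ as in (F2). By the relations, $\ad e$ and $\ad f$ are locally nilpotent. The automorphism
\[
w_i=\exp(\ad e)\exp(-\ad f)\exp(\ad e)
\]
permutes the homogeneous spaces of $\fG$, and it maps $\fG_\be$ onto $\fG_{s_i\be}$, where $s_i$ is the reflection in $\al_i$.

Let $\fG_\be\neq0$ with $\be$ positive and not in $\Z\delta$. Then $(\be,\be)>0$, so $\pair\be{\al_i}>0$ for some $i$. Either $\be$ is a multiple of $\al_i$, or $s_i\be$ is positive of smaller height. By induction, and by symmetry for negative $\be$,
\begin{equation}\label{conj}
\hbox{every }\fG_\be\neq0,\ \be\notin\Z\delta,\hbox{ is the image of some }P_i(n)\hbox{ under a product of the }w_j.
\end{equation}
The Weyl group acts on $\Z^{r+1}/\Z\delta$ through a finite group. So the images of these $\be$ form a finite set $S$, stable under its own reflections. By (F1), (F2) and (\ref{conj}), axiom (L2) holds. The numbers $\pair\be\al$ are integers by $\fsl_2$-theory, and the diagram is connected. Hence $S$ is a root system of rank $r$, and $L(\mathbf P)$ is an $(S,\Lam)$-algebra for the group generated by its support.

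The map $\fG\to\fK$ commutes with the $w_j$, so by (\ref{conj}) it is bijective in the degrees outside $\Z\delta$. We may therefore compute $L(\mathbf P)$ in $\fK$. There the subalgebra in question is a perfect ideal, so its centre is the radical of the restricted form. Thus $L(\mathbf P)$ is invariant. The last assertion follows from Proposition \ref{core}.

(ii) Grade $L$ by $Q/\Lam'\cong Q(S)\oplus\Z$, and let $\Phi$ be the set of degrees of nonzero weight which occur. By (L2), $\Phi$ is stable under its reflections, and it generates this lattice. So it is an irreducible, possibly nonreduced, affine root system in the sense of \cite{mac}. It has a base $\al_0,\dots,\al_r$. This is a basis of the lattice, its Cartan matrix is affine, and every element of $\Phi\cup\Z\delta$ has coordinates of one sign. The height argument above shows that each element of $\Phi$ is conjugate to some $\al_i$ or $2\al_i$.

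Let $P_i(n)$ be the part of $L$ of degree $n\al_i$, and let $h_i$ be the element $h_\al$ attached to the weight of $\al_i$. Then (F1) and (F2) are clear, and (F3) holds with the module $L$. The relations of $\fG$ hold in $L$, by the sign property and $\fsl_2$-theory. The resulting homomorphism $\fG\to L$ is the identity on the $P_i$ and commutes with the $w_j$. So it is bijective in all nonzero weights, and $L(\mathbf P)\cong L$.

For the last assertion, apply to $P_i$ and $\Lam'$ the construction in the proof of Proposition \ref{core}. The elements $x,y$ found there for $\lam\in\Lam'$ lie in $\fm$, so (IA2) holds for the isotropic roots.
\end{proof}

\section{\bf Examples}

The first example shows that the exceptions in Corollary \ref{twisted} all occur, already among weakly division IARA's of nullity one. The second concerns the hypothesis of Theorem \ref{main}.

\begin{ex}\label{skew}
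Let $\Lam=\Z^\nu$ with $\nu\geq1$. Let $D$ be generated by the field $D^0=\F(s)$ and commuting units $t_1,\dots,t_\nu$, where $t_1s=2st_1$ and $t_2,\dots,t_\nu$ are central. This is a graded division algebra, with an involution given by $\bar s=s^{-1}$ and $\bar t_i=t_i$. The constant term of the Laurent expansion at $s=0$ is invariant under $s\mapsto2s$. Applied to the component of degree zero, it gives a trace on $D$. So $1\notin[D,D]$.

Let $|I|\geq2$. Let $L$ be $\psl_I(D)$, or $\pu(V,\xi)$ with $\eta=-1$, or $\pu(V,\xi)$ with $\eta=1$, $X=D$ and $\xi(x,y)=\bar xy$ on $X$. By Theorem \ref{trace}, $L$ is the centreless core of a weakly division IARA of type $\dot A_I$, $C_I$ or $BC_I$.

Let $c\in C^\lam$ with $\lam_1\neq0$. On $L_{\ve_1-\ve_2}\cong D$, the map $c$ commutes with the operators $b\mapsto ab+ba$, because they come from $L_0$. With $z=c(1)\in D^\lam$, this gives $c(a)=\frac12(az+za)$ and then $[[z,a],b]=0$ for all $a,b\in D$. But
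\[
[[z,s],s]=(2^{\lam_1}-1)^2s^2z .
\]
So $z=0$, and $c=0$ by Lemma \ref{basic}(i). Thus $\Lam/\Gamma$ is infinite, and $L$ is not a loop algebra relative to any group of finite exponent.
\end{ex}

\begin{ex}\label{mixed}
Keep $D$ and $\Lam$. Give the split Lie algebra $\mathfrak e_7$ the $A_1$-grading whose root spaces are copies of the split Albert algebra. Then
\[
L=\psl_2(D)\oplus(\mathfrak e_7\otimes\F[\Lam])
\]
is an invariant $(A_1,\Lam)$-algebra. Its centroid is the product of the centroids of the two ideals, so $L$ is not of loop type by Example \ref{skew}. In cases (ii) and (iii) of Theorem \ref{main}, the Jordan algebra $L_\al$ of an algebra of type $A_1$ is special, for any choice of an invertible element as unit. Here it contains the Albert algebra. So none of (i)--(iii) holds. Nevertheless, by Theorem \ref{glue}, $L$ is glued from two IARA's of lower nullity along the diagram $A_1^{(1)}$.
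\end{ex}

\end{document}
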